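# Completeness for Graphical Conjunctive Queries, without Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graphical Conjunctive Queries (GCQ) are a string-diagrammatic syntax for conjunctive queries. Bonchi, Seeber and Sobociński proved that the laws of cartesian bicategories axiomatise their inclusion. Their argument passes through cospans of hypergraphs, spans of sets and a reduction from preorders to posets. We give a short direct proof that needs none of these, nor the spider theorem or any bending of wires. We copy the intermediate wires of a query to its output and take these wires, up to provable equality, as the elements of a model. One induction shows that the query holds in this model, and another shows that whatever holds there is derivable. The Frobenius law is used once.

## 1 Introduction

Conjunctive queries are the formulas built from relation symbols, equality and truth by conjunction and existential quantification. A query is *included* in another if, in every database, each answer to the first is an answer to the second. For instance,

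$$\phi = (u_1=u_2)\wedge R(u_1,v)\qquad\text{is included in}\qquad \psi = R(u_1,v)\wedge R(u_2,v).$$

Chandra and Merlin [7] showed that one database suffices to test an inclusion: the *natural model* of the left-hand query, whose elements are its variables.

Bonchi, Seeber and Sobociński [4] replaced formulas by the terms of a variable-free language, GCQ. Writing $\mu$ for the operation that merges two wires, $\phi$ becomes $\mu\,;R$ and $\psi$ becomes $(R\oplus R)\,;\mu$. Their main result [4, Theorem 17] is that an inclusion is valid exactly when it follows from Carboni and Walters' laws of cartesian bicategories [6].

The proof in [4] starts from an isomorphism between string diagrams and cospans of hypergraphs [2]. It extends this isomorphism to the ordering by decomposing hypergraph homomorphisms into elementary ones, proves completeness for models in spans of sets, and transfers the result to relations.

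Our contribution is an elementary proof of the same theorem (Theorem 3), for all signatures and with empty models allowed. The idea is to let derivability itself define the natural model, so that we never have to compute which wires of a diagram are connected.

Given a term $c$, we form a *recording* $h$, which runs $c$ and outputs a copy of every intermediate wire. Projections $x$ and $y$ pick out the original inputs and outputs, so that $h;x\le \mathrm{id}$ and $h;y=c$. The output wires of $h$, identified when they provably agree after $h$, form a model in which $c$ relates $x$ to $y$. If $c$ is included in $d$, then $d$ also relates $x$ to $y$. An induction on $d$ turns this fact into a derivation of the middle step of

$$c \;=\; h;y \;\le\; h;x;d \;\le\; d .$$

Sections 2 and 3 recall GCQ and its axioms. The table below locates the three ingredients of the proof, which are assembled in Section 6. Related work is discussed in Section 7.

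| ingredient | role | where |
|---|---|---|
| the preorder $\preceq_h$ | supplies the elements of the model | Section 4.1 |
| the model $\mathcal M_h$ | what holds in it is derivable | Section 4.2 |
| the recording of $c$ | makes $c$ hold in $\mathcal M_h$ | Section 5 |

**Preliminaries.** The only background needed is the basic theory of symmetric monoidal categories (SMCs) and their comonoids. No result about cartesian bicategories or Frobenius algebras is assumed. Two routine verifications are placed in the Appendix.

## 2 Graphical conjunctive queries

We follow [4], using letters in place of pictures. A *signature* $\Sigma$ consists of a set $\Sigma_{n,m}$ of relation symbols for each $n,m\in\mathbb N$. The *generators* are the symbols $R\colon n\to m$ in $\Sigma_{n,m}$ and the constants

$$\mathrm{id}_0\colon 0\to0,\quad \mathrm{id}_1\colon 1\to1,\quad \sigma\colon 2\to2,\quad \delta\colon 1\to2,\quad \varepsilon\colon 1\to0,\quad \mu\colon 2\to1,\quad \eta\colon 0\to1 .$$

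*Terms* are built from generators by two operations. From $c\colon n\to m$ and $d\colon m\to p$ we form $c;d\colon n\to p$. From $c\colon n\to m$ and $d\colon p\to q$ we form $c\oplus d\colon n+p\to m+q$. From now on we write $cd$ for $c;d$, and juxtaposition binds more tightly than $\oplus$.

**Definition 1.** A *model* $\mathcal M=(X,\rho)$ consists of a possibly empty set $X$ and a relation $\rho(R)\subseteq X^n\times X^m$ for each $R\in\Sigma_{n,m}$. A term $c\colon n\to m$ denotes a relation $[\![c]\!]_{\mathcal M}\subseteq X^n\times X^m$, as follows.

- $[\![R]\!]=\rho(R)$.
- $[\![\mathrm{id}_0]\!]$ and $[\![\mathrm{id}_1]\!]$ are identities. $[\![\sigma]\!]$, $[\![\delta]\!]$ and $[\![\varepsilon]\!]$ are the graphs of $(u,v)\mapsto(v,u)$, $u\mapsto(u,u)$ and $u\mapsto\bullet$, where $X^0=\{\bullet\}$.
- $[\![\mu]\!]$ and $[\![\eta]\!]$ are the converses of $[\![\delta]\!]$ and $[\![\varepsilon]\!]$.
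- $[\![cd]\!]$ is the relational composite, and $[\![c\oplus d]\!]$ the cartesian product, of $[\![c]\!]$ and $[\![d]\!]$.

For $c,d\colon n\to m$, we write $c\leqq d$ if $[\![c]\!]_{\mathcal M}\subseteq[\![d]\!]_{\mathcal M}$ for every $\mathcal M$.

## 3 Axiomatisation

We write $\mathrm{id}_n$, $\sigma_{n,m}$, $\delta_n$ and $\varepsilon_n$ for the versions of the constants that act on bundles of wires (Appendix A), and omit subscripts that can be inferred. The axioms are the laws of strict SMCs, the equations

$$
\begin{array}{llll}
(A) & (\mu\oplus\mathrm{id})\mu=(\mathrm{id}\oplus\mu)\mu \qquad& (A^{op}) & \delta(\delta\oplus\mathrm{id})=\delta(\mathrm{id}\oplus\delta)\\
(C) & \sigma\mu=\mu & (C^{op}) & \delta\sigma=\delta\\
(U) & (\eta\oplus\mathrm{id})\mu=\mathrm{id} & (U^{op}) & \delta(\varepsilon\oplus\mathrm{id})=\mathrm{id}\\
(S) & \delta\mu=\mathrm{id} & (F) & (\mathrm{id}\oplus\delta)(\mu\oplus\mathrm{id})=\mu\delta
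\end{array}
$$

and the following inequalities, where $R\in\Sigma_{n,m}$:

$$
\begin{array}{llllll}
(UC) & \eta\varepsilon\le\mathrm{id}_0 \qquad& (MC) & \mu\delta\le\mathrm{id}_2 \qquad& (L_1) & R\varepsilon_m\le\varepsilon_n\\
(CU) & \mathrm{id}_1\le\varepsilon\eta & (CM) & \mathrm{id}_1\le\delta\mu & (L_2) & R\delta_m\le\delta_n(R\oplus R).
\end{array}
$$

The customary forms of the Frobenius law $(F)$ are interderivable, so our choice among them is immaterial.

**Definition 2.** Let $\le$ be the least preorder on terms that is preserved by $;$ and $\oplus$ and contains the inequalities and both directions of the equations.

**Theorem 3** ([4]). *For all terms $c,d\colon n\to m$, we have $c\le d$ if and only if $c\leqq d$.*

One direction is an inspection of the axioms (Appendix B).

**Proposition 4.** *If $c\le d$ then $c\leqq d$.*

From here on, $c=d$ means that $c\le d$ and $d\le c$. An *arrow* is a term taken up to this equality.

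### 3.1 Pairing and wirings

**Definition 5.** The *pairing* of $a\colon k\to n$ and $b\colon k\to m$ is $\langle a,b\rangle=\delta_k(a\oplus b)$. The *projections* out of $n+m$ are $\pi_1=\mathrm{id}_n\oplus\varepsilon_m$ and $\pi_2=\varepsilon_n\oplus\mathrm{id}_m$. A *wiring* is an arrow that can be written without $\mu$, $\eta$ and relation symbols.

By the comonoid laws (Appendix A), pairing is associative with unit $\varepsilon_k$, so we may write $\langle a,b,c\rangle$. They also give

$$\langle a,b\rangle(c\oplus d)=\langle ac,bd\rangle,\qquad \langle a,b\rangle\sigma_{n,m}=\langle b,a\rangle, \tag{1}$$

$$\langle\pi_1,\pi_2\rangle=\mathrm{id}_{n+m},\qquad \langle\mathrm{id}_{n+m},\pi_2\rangle=\mathrm{id}_n\oplus\delta_m. \tag{2}$$

We use (1) without comment. Axioms $(L_1)$ and $(L_2)$ extend to all arrows by induction (Appendix B).

**Lemma 6.** *For every $c\colon k\to n$ and all $a,b$ with domain $n$,*

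$$c\langle a,b\rangle\le\langle ca,cb\rangle\qquad\text{and}\qquad c\,\varepsilon_n\le\varepsilon_k .$$

*Both are equalities if $c$ is a wiring.*

Since $\langle a,b\rangle\pi_1=\langle a,b\varepsilon\rangle$, it follows that

$$\langle a,b\rangle\pi_1\le a,\quad\text{with equality if $b$ is a wiring,} \tag{3}$$

and symmetrically for $\pi_2$.

By Lemma 6 and (2), a wiring $x\colon k\to n+m$ equals $\langle x\pi_1,x\pi_2\rangle$, and a wiring $k\to 0$ equals $\varepsilon_k$. Hence every wiring $x\colon k\to n$ is a pairing of $n$ wirings $k\to1$, its *components*. By (3), these are unique and are obtained by composing $x$ with projections.

## 4 From arrows to models

Throughout this section we fix an arbitrary arrow $h$ with codomain $k$ and build a model from it.

### 4.1 Inclusion relative to an arrow

**Definition 7.** For $a,b\colon k\to n$, write $a\preceq_h b$, or just $a\preceq b$, if

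$$h\langle w,a\rangle\le h\langle w,b\rangle\qquad\text{for every arrow $w$ with domain $k$.}$$

Informally, $a$ is provably included in $b$ on those inputs that $h$ can produce. The relation $\preceq$ is clearly a preorder.

**Lemma 8.**

1. *If $a\le b$ then $a\preceq b$. If $a\preceq b$ then $ha\le hb$.*
2. *If $a\preceq b$ then $ac\preceq bc$.*
3. *If $a\preceq b$ and $a'\preceq b'$ then $\langle a,a'\rangle\preceq\langle b,b'\rangle$.*

*Proof.* In item 1, the first claim is monotonicity, and the second is the case $w=\varepsilon_k$. For item 2, compose the defining inequality with $\mathrm{id}\oplus c$.

For item 3, replacing $w$ by $\langle w,a\rangle$ in the definition of $a'\preceq b'$ gives $\langle a,a'\rangle\preceq\langle a,b'\rangle$. In the same way $\langle b',a\rangle\preceq\langle b',b\rangle$, and composing with a symmetry gives $\langle a,b'\rangle\preceq\langle b,b'\rangle$. ∎

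The next lemma is our only use of the Frobenius law.

**Lemma 9.** *If $x,y\colon k\to1$ are wirings and $x\preceq y$, then $y\preceq x$.*

*Proof.* By Lemma 6, $x\delta=\langle x,x\rangle$ and $y\delta=\langle y,y\rangle$. So, by Lemma 8,

$$\langle x,y\rangle\overset{(CM)}{\le}\langle\langle x,x\rangle\mu,\,y\rangle\preceq\langle\langle x,y\rangle\mu,\,y\rangle=\langle x,y\rangle(\mathrm{id}\oplus\delta)(\mu\oplus\mathrm{id})\overset{(F)}{=}\langle x,y\rangle\mu\delta .$$

Compose with $\pi_2$, and use (3) and $\delta\pi_2=\mathrm{id}=\delta\pi_1$:

$$y=\langle x,y\rangle\pi_2\preceq\langle x,y\rangle\mu\delta\pi_2=\langle x,y\rangle\mu\delta\pi_1\overset{(MC)}{\le}\langle x,y\rangle\pi_1=x. \qquad ∎$$

### 4.2 The model of an arrow

By Lemma 9, $\preceq$ is an equivalence relation on wirings $k\to1$. Let $X$ be the set of its classes. For a wiring $x\colon k\to n$, let $[x]\in X^n$ list the classes of the components of $x$. Every element of $X^n$ has this form, and $[\langle x,y\rangle]$ is the concatenation of $[x]$ and $[y]$. By Lemma 8(2,3), wirings are related by $\preceq$ exactly when their components are, so

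$$[x]=[y]\iff x\preceq y. \tag{4}$$

By (4) and Lemma 8(2), for any arrow $d$ the condition $y\preceq xd$ depends only on $[x]$ and $[y]$.

**Definition 10.** The model $\mathcal M_h$ is $(X,\rho)$, where $\rho(R)=\{([x],[y])\mid y\preceq xR\}$.

Call a term a *layer* if it is built from generators using $\oplus$ alone.

**Proposition 11.** *For every term $d\colon n\to m$ and all wirings $x\colon k\to n$ and $y\colon k\to m$,*

$$([x],[y])\in[\![d]\!]_{\mathcal M_h}\ \Longrightarrow\ y\preceq xd .$$

*If $d$ is a layer, the converse holds too.*

*Proof.* We use induction on $d$. For a relation symbol, the equivalence is Definition 10.

*Case $d\in\{\mathrm{id}_0,\mathrm{id}_1,\sigma,\delta,\varepsilon\}$.* The relation $[\![d]\!]$ is the graph of a function, and this function sends $[x]$ to $[xd]$. For $\sigma$ this holds by (1), and for $\delta$ and $\varepsilon$ by Lemma 6. So $([x],[y])\in[\![d]\!]$ means $[y]=[xd]$, which by (4) means $y\preceq xd$.

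*Case $d\in\{\mu,\eta\}$.* Let $f$ be $\delta$ or $\varepsilon$ respectively. Then $[\![d]\!]$ is the converse of $[\![f]\!]$, so $([x],[y])\in[\![d]\!]$ means $[yf]=[x]$, that is, $yf\preceq x$. The axioms give $\mathrm{id}\le fd$ and $df\le\mathrm{id}$. Hence $yf\preceq x$ implies $y\le yfd\preceq xd$, and conversely $y\preceq xd$ implies $yf\preceq xdf\le x$.

*Case $d=d_1\oplus d_2$.* Split $x=\langle x_1,x_2\rangle$ and $y=\langle y_1,y_2\rangle$ into wirings accordingly, so that $xd=\langle x_1d_1,x_2d_2\rangle$. By the induction hypothesis, it suffices to show that $y\preceq xd$ if and only if $y_i\preceq x_id_i$ for $i=1,2$. The "if" part is Lemma 8(3). For "only if", (3) gives $y_i=y\pi_i\preceq xd\pi_i\le x_id_i$.

*Case $d=d_1d_2$.* This is not a layer, so only the forward implication is needed. There is a wiring $z$ with $([x],[z])\in[\![d_1]\!]$ and $([z],[y])\in[\![d_2]\!]$. Then $y\preceq zd_2\preceq xd_1d_2$. ∎

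## 5 Recordings

We now choose $h$ so that a given composite holds in $\mathcal M_h$. We run its factors in order and keep a copy of each intermediate result. The wiring $x_i$ below reads off the $i$-th copy.

**Proposition 12.** *Let $\ell_i\colon n_{i-1}\to n_i$ be arrows, for $1\le i\le r$. There are an arrow $h\colon n_0\to k$, where $k=n_0+\dots+n_r$, and wirings $x_i\colon k\to n_i$, for $0\le i\le r$, such that*

$$\text{(a) } hx_0\le\mathrm{id},\qquad \text{(b) } hx_r=\ell_1\cdots\ell_r,\qquad \text{(c) } x_i\preceq_h x_{i-1}\ell_i\ \text{ for }1\le i\le r .$$

*Proof.* We use induction on $r$. For $r=0$, take $h=x_0=\mathrm{id}_{n_0}$.

Suppose that $h,x_0,\dots,x_r$ have been found, and that $\ell_{r+1}$ is given. Put

$$a=x_r\ell_{r+1},\qquad t=\langle a,\mathrm{id}_k\rangle\colon k\to n_{r+1}+k .$$

By (3), $t\pi_1=a$ and $t\pi_2\le\mathrm{id}_k$. By (2), for all $w$ with domain $n_{r+1}+k$ and all $b$ with domain $k$,

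$$t\langle w,\pi_2b\rangle=t(\mathrm{id}\oplus\delta_k)(w\oplus b)=\langle a,\mathrm{id}_k,\mathrm{id}_k\rangle(w\oplus b)=\langle tw,b\rangle. \tag{5}$$

Define

$$h'=ht,\qquad x'_i=\pi_2x_i\ \ (0\le i\le r),\qquad x'_{r+1}=\pi_1 .$$

Then $h'x'_0=ht\pi_2x_0\le hx_0\le\mathrm{id}$ and $h'x'_{r+1}=ha=\ell_1\cdots\ell_{r+1}$, which are (a) and (b).

For (c) with $i\le r$, use (5), the induction hypothesis, and (5) again:

$$h'\langle w,x'_i\rangle=h\langle tw,x_i\rangle\le h\langle tw,x_{i-1}\ell_i\rangle=h'\langle w,x'_{i-1}\ell_i\rangle .$$

For $i=r+1$, use Lemma 6 and then (5):

$$h'\langle w,x'_{r+1}\rangle\le h\langle tw,t\pi_1\rangle=h\langle tw,x_r\ell_{r+1}\rangle=h'\langle w,x'_r\ell_{r+1}\rangle. \qquad ∎$$

## 6 Completeness for relations

*Proof of Theorem 3.* By Proposition 4, it remains to show that $c\leqq d$ implies $c\le d$.

Every term equals a composite of layers. This follows by induction, since $a\oplus b=(a\oplus\mathrm{id})(\mathrm{id}\oplus b)$ and taking $\oplus$ with an identity distributes over composition. Write $c=\ell_1\cdots\ell_r$ with each $\ell_i$ a layer. Take $h,x_0,\dots,x_r$ from Proposition 12, and interpret terms in $\mathcal M_h$.

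By (c) and the converse part of Proposition 11, $([x_{i-1}],[x_i])\in[\![\ell_i]\!]$ for each $i$. Using Proposition 4 and then $c\leqq d$, we get

$$([x_0],[x_r])\in[\![\ell_1\cdots\ell_r]\!]=[\![c]\!]\subseteq[\![d]\!].$$

Proposition 11 now gives $x_r\preceq_h x_0d$. By (b), Lemma 8(1) and (a),

$$c=hx_r\le hx_0d\le d. \qquad ∎$$

**Example 13.** Take $c=\mu R$ and $d=(R\oplus R)\mu$, the queries of the Introduction. The recording of $c$ has four output wires $v,z,u_1,u_2$, with $x_0=\langle u_1,u_2\rangle$, $x_1=z$ and $x_2=v$. Condition (c) reads

$$z\preceq\langle u_1,u_2\rangle\mu\qquad\text{and}\qquad v\preceq zR .$$

So $[u_1]=[u_2]=[z]$ and $([z],[v])\in\rho(R)$. Hence $d$ relates $[x_0]$ to $[x_2]$, and Proposition 11 yields $c=hv\le h\langle u_1,u_2\rangle d\le d$.

**Remark 14.** The model $\mathcal M_h$ does not depend on $d$, and it has at most $k$ elements. Indeed, an induction on a wiring $f$ shows that if each component of $x$ is one of the $k$ projections $k\to1$, then so is each component of $xf$; now take $x=\mathrm{id}_k$. So an underivable inclusion fails in a model of size at most $k$, and we recover the decidability of $\le$.

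## 7 Discussion, related and future work

Theorem 3 is due to Bonchi, Seeber and Sobociński [4], and theirs is the closest earlier proof. Both arguments use a version of Chandra and Merlin's natural model [7]. In [4] it is obtained from a hypergraph, so one must show that the axioms account for every isomorphism and every homomorphism of hypergraphs. Here it is defined by derivability, and the induction on $d$ produces the derivation directly. The longer route has benefits of its own: it gives a combinatorial description of the free cartesian bicategory and a completeness theorem for spans, neither of which we reprove.

Another route is to translate cartesian bicategories into regular logic or doctrines [3, 9, 15], and then appeal to a completeness or representation theorem such as those in [11]. This needs both the translation and the external theorem. Bonchi, Di Giorgio, Haydon and Sobociński [1] adapt Henkin's method [14] to a diagrammatic calculus for full first order logic. Their result concerns a larger system of axioms, so deducing Theorem 3 from it would require a conservativity argument. Fritz, Gadducci, Trotta and Corradini [13] obtain a Yoneda-style completeness theorem under weaker axioms, but for lax functors into relations rather than for models.

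Several of our ingredients are borrowed. Building a model from syntax modulo provable equality is Henkin's idea [14]. Definition 7 is an ordered form of almost-sure equality from categorical probability, due to Cho and Jacobs [8, Definition 5.1] and Fritz [12, Definition 13.1]. The arrow $t$ of Proposition 12 is the construction used there to form joint distributions. The decomposition of wirings into components is an instance of Fox's theorem [10]. Lemma 6 is standard and also appears in [4]. Lemma 9 is a version, relative to $h$, of the fact that comparable maps in a cartesian bicategory are equal [6, 5]. To our knowledge, what is new is the combination of the preorder $\preceq_h$ with recordings to prove completeness.

Section 4 and Proposition 12 remain valid if further axioms are added. The model $\mathcal M_h$ need not satisfy those axioms, however. A natural next step is to extend the recording until it does, with the aim of treating completeness for theories, studied in [16], in the same elementary way.

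## A Syntactic sugar

The terms $\mathrm{id}_n$ and $\sigma_{n,m}$ are the usual identities and symmetries, built from $\mathrm{id}_0$, $\mathrm{id}_1$ and $\sigma$. We set $\delta_0=\varepsilon_0=\mathrm{id}_0$ and

$$\varepsilon_{n+1}=\varepsilon_n\oplus\varepsilon,\qquad \delta_{n+1}=(\delta_n\oplus\delta)(\mathrm{id}_n\oplus\sigma_{n,1}\oplus\mathrm{id}_1).$$

Thus $(n,\delta_n,\varepsilon_n)$ is the $n$-th monoidal power of the cocommutative comonoid $(1,\delta,\varepsilon)$. As in any SMC, it is again a cocommutative comonoid, and

$$\varepsilon_{n+m}=\varepsilon_n\oplus\varepsilon_m,\qquad\delta_{n+m}=(\delta_n\oplus\delta_m)(\mathrm{id}_n\oplus\sigma_{n,m}\oplus\mathrm{id}_m).$$

Coassociativity and counitality of $\delta_k$ make pairing associative and unital. Functoriality of $\oplus$ and cocommutativity give (1). The formula for $\delta_{n+m}$ and naturality of the symmetry give

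$$\langle a\oplus a',\,b\oplus b'\rangle=(\langle a,b\rangle\oplus\langle a',b'\rangle)(\mathrm{id}\oplus\sigma\oplus\mathrm{id}), \tag{6}$$

where $\sigma$ exchanges the outputs of $b$ and $a'$. Both equations in (2) are instances of (6) in which $b=\varepsilon_n$, so that the symmetry is an identity.

## B Proofs

*Proof of Proposition 4.* Relations form an SMC under cartesian product, and both operations are monotone. It therefore suffices to check the displayed axioms.

In each of the eight equations, and in $(CM)$, both sides denote the relation stating that all inputs and outputs are equal. In $(UC)$, $(CU)$ and $(L_1)$, the right-hand side denotes the full relation. The left-hand side of $(MC)$ consists of the pairs $((u,u),(u,u))$, which belong to the identity. The left-hand side of $(L_2)$ consists of the pairs $(u,(v,v))$ with $(u,v)\in\rho(R)$, which belong to the right-hand side. ∎

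*Proof of Lemma 6.* It suffices to show $c\delta_n\le\langle c,c\rangle$ and $c\varepsilon_n\le\varepsilon_k$, with equality for wirings. The first claim of the lemma then follows by composing with $a\oplus b$. We use induction on $c$.

For a relation symbol, the claims are $(L_2)$ and $(L_1)$. For identities they are trivial. For the other wiring generators we have equalities:

- For $\varepsilon$: $\varepsilon\delta_0=\varepsilon=\langle\varepsilon,\varepsilon\rangle$ and $\varepsilon\varepsilon_0=\varepsilon$.
- For $\delta$: $\delta\delta_2=\langle\mathrm{id},\mathrm{id},\mathrm{id},\mathrm{id}\rangle(\mathrm{id}\oplus\sigma\oplus\mathrm{id})=\langle\delta,\delta\rangle$ and $\delta\varepsilon_2=\langle\varepsilon,\varepsilon\rangle=\varepsilon$.
- For $\sigma$: by naturality, $\sigma\varepsilon_2=\varepsilon_2$, and both $\sigma\delta_2$ and $\langle\sigma,\sigma\rangle$ equal $\delta\oplus\delta$ followed by the same permutation of four wires.

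For $c=\mu$ or $c=\eta$, let $f=\delta$ or $f=\varepsilon$ respectively, so that $\mathrm{id}\le fc$ and $cf\le\mathrm{id}$. By the equalities just proved for $f$,

$$c\delta\le c\langle fc,fc\rangle=cf\langle c,c\rangle\le\langle c,c\rangle,\qquad c\varepsilon=cf\varepsilon_k\le\varepsilon_k .$$

For a composite, $c_1c_2\delta\le c_1\langle c_2,c_2\rangle\le\langle c_1c_2,c_1c_2\rangle$ and $c_1c_2\varepsilon\le c_1\varepsilon\le\varepsilon$.

For a monoidal product, $(c_1\oplus c_2)\varepsilon=c_1\varepsilon\oplus c_2\varepsilon\le\varepsilon$. By (6),

$$(c_1\oplus c_2)\delta=(c_1\delta\oplus c_2\delta)(\mathrm{id}\oplus\sigma\oplus\mathrm{id})\le(\langle c_1,c_1\rangle\oplus\langle c_2,c_2\rangle)(\mathrm{id}\oplus\sigma\oplus\mathrm{id})=\langle c_1\oplus c_2,\,c_1\oplus c_2\rangle .$$

In the last two cases, every step is an equality when $c_1$ and $c_2$ are wirings. ∎
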